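# Nearly squaring Erdős's lower bound for r(ℓ, Cℓ)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that
$$r(\ell,C\ell)\ge\Big(\frac{c\,C}{\log C\,\log\log C}\Big)^{\ell}$$
for an absolute constant $c>0$, all $C\ge16$ and all $\ell\ge\log C$. The bounds of Erdős and of Ma, Shen and Xie have base of order $\sqrt{C/\log C}$. Bradač obtained base $C^{1-o(1)}$, and his first-moment method, when optimized, gives order $C/\log^2C$. The Erdős–Szekeres upper bound has base $O(C)$. We analyse Bradač's graph using the polynomial Freiman–Ruzsa theorem, and show that our base is optimal for this random construction up to a constant factor.

## 1. Introduction

Let $r(\ell,k)$ be the least $N$ such that every graph on $N$ vertices has a clique of size $\ell$ or an independent set of size $k$. We write $r(\ell,C\ell)$ for $r(\ell,\lceil C\ell\rceil)$. Logarithms are natural unless a base is shown.

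### Previous results

For $C>1$, let $p_C\in(0,1/2)$ solve $C=\log p_C/\log(1-p_C)$, and put $M_C=p_C^{-1/2}$. Then $M_C\sim\sqrt{C/\log C}$ as $C\to\infty$. The classical bounds [4, 5] are
$$M_C^{\ell}\le r(\ell,C\ell)\le (e(C+1))^\ell\qquad(\ell\text{ large}).$$

Ma, Shen and Xie [9] raised the lower base to $M_C+\varepsilon(C)$ for every $C>1$. Hunter, Milojević and Sudakov [7] simplified the proof and obtained base $e^{1/24}M_C$ for large $C$. Lin and Niu [8] added a term of order $M_C/\log C$.

Bradač [3] then used finite geometry to prove two bounds for large $\ell$:
$$r(\ell,C\ell)\ge\big(2^{1-1/(2C)}\big)^\ell\quad\text{for every } C>1,\tag{1}$$
$$r(\ell,C\ell)\ge C^{(1-\delta)\ell}\quad\text{for every }\delta>0\text{ and }C\ge C_0(\delta).\tag{2}$$
To our knowledge, (2) is the best previously stated bound for large $C$.

For *fixed* $\ell\ge5$, OpenAI [10] sharpened the results of [3] to $r(\ell,k)=k^{\ell-1}/(\log k)^{\ell-2+o(1)}$. The constants there depend on $\ell$, and the result does not cover $k=C\ell$.

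### New results

**Theorem 1.** There is an absolute constant $c>0$ such that, for all $C\ge16$ and all integers $\ell\ge\log C$,
$$r(\ell,C\ell)\ge\Big(\frac{c\,C}{\log C\,\log\log C}\Big)^{\ell}.$$

Thus the base $M_C+\varepsilon$ of [9] can be replaced by $\Omega(M_C^2/\log\log C)$. This is within a factor $O(\log C\log\log C)$ of the upper bound. The theorem is uniform, so $C$ may grow exponentially with $\ell$.

The constant $c$ is small, so we also give an explicit bound for moderate $C$. It is an optimization of Bradač's first-moment argument, and the case $q=2$ has the same base as (1).

**Theorem 2.** Fix $C>1$ and a prime power $q$. Put $C_q=\log q/\log\frac q{q-1}$ and $\beta_q(C)=q^{1-C_q/(2C)}$. Then
$$r(\ell,C\ell)\ge(\beta_q(C)-o(1))^\ell .$$
For every $C\ge2.82$, the base $\max_q\beta_q(C)$ exceeds both $M_C$ and $2^{1-1/(2C)}$.

| $C$ | $M_C$ | base in (1) | Theorem 2 |
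|---|---|---|---|
| 3 | 1.77 | 1.78 | 1.83 ($q=3$) |
| 5 | 2.02 | 1.87 | 2.23 ($q=3$) |
| 10 | 2.46 | 1.93 | 2.86 ($q=4$) |
| 100 | 5.47 | 1.99 | 8.82 ($q=16$) |

The explicit $\varepsilon(C)$ of [9] does not affect the digits shown. The theorems of [7, 8] state no numerical value for a given $C$. For $1<C<2.82$ we claim no improvement on the known bounds.

As $C\to\infty$, the best base in Theorem 2 has order $C/\log^2C$. Theorem 1 improves this by a factor of order $\log C/\log\log C$. In Section 6 we show that the construction can give no more: its factor $\log\log C$ is necessary.

### Sources of the method

The graph is Bradač's [3]. The greedy shrinking argument follows Alon and Rödl [1] and [3]. The scheme of repeatedly replacing containers by more cheaply described ones, using sampled tests, appears in [10] for fixed dimension. Applying Freiman-type theorems to sets with biased inner products is familiar from work on approximate duality [2].

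The new ingredients are a description lemma whose constants do not depend on the dimension (Lemma 6), and an iteration that makes only an additive loss at each scale.

## 2. The construction

Let $q$ be a prime power, and put
$$V=\mathbb F_q^d,\qquad n=q^d,\qquad \Delta=\log n=d\log q.$$
Write $x\cdot z$ for the standard bilinear form and $z^\perp=\{x:x\cdot z=0\}$.

Choose $v_i=(a_i,b_i)\in V^2$, for $i\in[N]$, independently and uniformly. The graph $G=G(q,d,N)$ has vertex set $\{i:a_i\cdot b_i\ne0\}$. Vertices $i<j$ are adjacent when $a_i\cdot b_j=0$.

On a clique, the matrix $(a_i\cdot b_j)$ is triangular with nonzero diagonal. Its rank is at most $d$, so **$G$ contains no $K_{d+1}$**. An independent set $I$ satisfies
$$a_i\cdot b_j\ne0\qquad\text{for all } i\le j\text{ in }I.\tag{3}$$

For nonempty $X\subseteq V$ and $0<\theta<1$, define
$$S_\theta(X)=\{z\in V:\ |X\cap z^\perp|\le\theta|X|/q\}.$$

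**Lemma 3.** $|X|\,|S_\theta(X)|\le q^2n/(1-\theta)^2$.

*Proof.* For uniform $z$, the variable $W=|X\cap z^\perp|$ has mean at least $|X|/q$. The indicators of $x\cdot z=0$ and $x'\cdot z=0$ are independent unless $x,x'$ are nonzero and proportional. In that case their covariance is at most $1/q$. Hence $\operatorname{Var}W\le|X|$, and Chebyshev's inequality gives the claim. ∎

Theorem 1 is a consequence of the following estimate.

**Theorem 4.** There are absolute constants $q_0$ and $K\ge1$ with the following property. Let $q\ge q_0$ be a power of $2$, let $d\ge\log q$, and let $N=\lfloor ne^{-8d}\rfloor$. Then, with probability at least $3/4$,
$$\alpha(G)\le Kqd\log q\,\log\log q.$$

*Proof of Theorem 1 from Theorem 4.* By decreasing $c$ we may assume that $C$ is large. Let $q$ be the power of $2$ with
$$q\le \frac{C}{2K\log C\log\log C}<2q,$$
and let $d=\ell-1$. Then $q_0\le q\le C/e$, so $d\ge\log q$.

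Each index fails to be a vertex with probability at most $2/q$. So $G$ has at least $N/2$ vertices with probability at least $1-4/q$. Some outcome therefore has at least $N/2$ vertices, no $K_\ell$, and $\alpha(G)<C\ell$. Since $q\le e^d$,
$$r(\ell,C\ell)>\tfrac14e^{-8d}q^d\ge\tfrac14e^{-9d}q^{\ell}\ge(e^{-9}q)^\ell.\qquad∎$$

**Outline of the proof of Theorem 4.** Most pairs $v_j$ of an independent set lie in rectangles $A\times B$ of size at most about $n$, and these rectangles are determined by $O(q\Delta)$ of its vertices. Naming those vertices costs $\exp(O(q\Delta^2))$ in a union bound. This cost produces the $\log^2C$ in Theorem 2.

We separate two cases at each scale $y$. If the rectangles are smaller than $ne^{-y}$, each vertex in them saves a factor $e^{-y}$ in the union bound. If they are larger, they have additive structure and can be described approximately at cost $\exp(O(qy\Delta))$. These effects balance. We can therefore halve $y$ while discarding about $q\Delta$ vertices, and there are $O(\log\log q)$ scales between $\Delta$ and $d$.

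**Conventions for Sections 3 and 4.** We assume the hypotheses of Theorem 4, with $q_0$ sufficiently large. Thus $d$ is large, $q\le e^d$, and $d\le\Delta\le d^2$. All implied constants are absolute. We write $S(X)=S_{1/128}(X)$, so Lemma 3 gives
$$|X|\,|S(X)|\le2q^2n\le ne^{3d}.\tag{4}$$

## 3. Describing nearly extremal sets

We regard $V$ as a vector space over $\mathbb F_2$, and call an affine $\mathbb F_2$-subspace a *flat*. The energy $E(A)$ is the number of solutions of $x_1+x_2=x_3+x_4$ in $A$. We use two known theorems, for nonempty $A\subseteq V$ and $\kappa\ge1$.

* **Balog–Szemerédi–Gowers**, in the form of Reiher and Schoen [11, Theorem 1.2]. If $E(A)\ge|A|^3/\kappa$, then some $A'\subseteq A$ satisfies $|A'|\ge\frac34\kappa^{-1/2}|A|$ and $|A'-A'|=O(\kappa^4|A'|)$.
* **Polynomial Freiman–Ruzsa**, due to Gowers, Green, Manners and Tao [6, Theorem 1.2]. If $|A+A|\le\kappa|A|$, then $A$ is covered by at most $2\kappa^{12}$ cosets of a subgroup of size at most $|A|$.

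Apply the second theorem to $A'$, noting that $A'-A'=A'+A'$. For $\kappa$ larger than an absolute constant, we obtain
$$E(A)\ge|A|^3/\kappa\ \Longrightarrow\ \text{some flat }H\text{ has }|H|\le|A|\text{ and }|A\cap H|\ge\kappa^{-49}|A|.\tag{5}$$

**Lemma 5.** Let $y\ge d$ and $|X||S(X)|\ge ne^{-y}$. Then there are disjoint sets $P_1,P_2,\ldots\subseteq X$ covering at least half of $X$, and flats $H_i\supseteq P_i$, such that
$$|P_i|\ge e^{-350y}|X|\quad\text{and}\quad|H_i|\le|X|.$$

*Proof.* Let $A\subseteq X$ with $|A|\ge|X|/2$. Put $\widehat A(z)=\sum_{x\in A}(-1)^{\operatorname{Tr}(x\cdot z)}$, where $\operatorname{Tr}:\mathbb F_q\to\mathbb F_2$ is the trace. For $z\in S(X)$,
$$\sum_{\lambda\in\mathbb F_q}\widehat A(\lambda z)=q|A\cap z^\perp|\le|A|/64.$$
The term $\lambda=0$ equals $|A|$. So $|\widehat A(\lambda z)|\ge|A|/(2q)$ for some $\lambda\ne0$. At least $|S(X)|/q$ distinct vectors $\lambda z$ arise in this way. Therefore
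$$E(A)=\frac1n\sum_z|\widehat A(z)|^4\ge\frac{|S(X)|\,|A|^4}{16q^5n}\ge\frac{e^{-y}}{32q^5}|A|^3\ge e^{-7y}|A|^3.$$

By (5), some flat $H$ with $|H|\le|X|$ has $|A\cap H|\ge e^{-343y}|A|\ge e^{-350y}|X|$. Starting from $A=X$, remove such pieces $A\cap H$ until less than half of $X$ remains. ∎

The next lemma provides one small family of tests that works for every such $X$.

**Lemma 6.** For $d\le y\le\Delta$ there is a family $\mathcal T_y$ of subsets of $V$, with $|\mathcal T_y|\le\exp(O(qy^2))$, that has the following property. Suppose that $X,B\subseteq V$ satisfy
$$|X||S(X)|\ge ne^{-y},\qquad|X||B|\ge ne^{800y}.$$
Let $z_1,\dots,z_h\in S(X)$, where $1\le h\le n$ and repetitions are allowed. Then some $T\in\mathcal T_y$ satisfies
$$|B\cap T|\le e^{-y}|B|\quad\text{and}\quad|\{i:z_i\notin T\}|\le h/q.\tag{6}$$

*Proof.* Put $R=\log_2(4q)$ and $w=\lceil100qy/R\rceil$. Consider an array $\xi$ with $R$ rows, each consisting of $w$ elements of $V$. A row *accepts* $z$ if at most $w/(4q)$ of its entries lie in $z^\perp$. Let $T(\xi)$ be the set of $z$ accepted by at least $R/2$ rows.

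Fix an input $(X,B,z_1,\dots,z_h)$, and call $\xi$ *good* if $T(\xi)$ satisfies (6).

*Step 1: a distribution that depends on $X$.* Take the pieces $P_i$ from Lemma 5. Independently for each row, choose a piece with probability proportional to its size, and then choose the $w$ entries independently and uniformly from that piece. Call this distribution $\mu$. We show that $\mu(\text{good})\ge1/2$.

Each entry is uniform on $\bigcup P_i$. For $z\in S(X)$, it therefore lies in $z^\perp$ with probability at most $1/(64q)$. By Markov's inequality, a row rejects $z$ with probability at most $1/16$. Hence
$$\mu(z\notin T(\xi))\le2^R16^{-R/2}=\frac1{4q}.$$
So the second condition in (6) fails with probability at most $1/4$.

Let $Z=\bigcup_iS_{1/2}(P_i)$. There are at most $e^{350y}$ pieces, so Lemma 3 gives
$$|Z|\le4q^2e^{700y}\,n/|X|\le\tfrac12e^{-y}|B|.$$
Let $z\notin Z$. Whichever piece a row uses, its number of entries in $z^\perp$ is binomial with mean at least $w/(2q)$. By Chernoff's bound, the row accepts $z$ with probability at most $e^{-w/(16q)}$. Thus
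$$\mu(z\in T(\xi))\le2^Re^{-Rw/(32q)}\le4qe^{-3y}\le4e^{-2y}.$$
By Markov's inequality, $|(B\cap T(\xi))\setminus Z|$ exceeds $\frac12e^{-y}|B|$ with probability at most $8e^{-y}\le1/4$. This proves $\mu(\text{good})\ge1/2$.

*Step 2: a distribution that does not depend on the input.* A flat is determined by a point and $\log_2n$ spanning vectors. So there are at most $e^{2\Delta^2}$ flats. Define $\nu$ by choosing, independently for each row, a uniformly random flat and then $w$ independent uniform entries from it.

A row that is possible under $\mu$ lies in exactly one piece $P_i$. Its probability is at most $|P_i|^{-w}$ under $\mu$, and at least $e^{-2\Delta^2}|H_i|^{-w}$ under $\nu$. Since $|H_i|\le e^{350y}|P_i|$,
$$\nu(\text{good})\ge\pi:=\tfrac12\exp(-2R\Delta^2-350yRw).$$
Here $R\Delta^2=O(d^2\log^3q)=O(qy^2)$ and $Rw=O(qy)$. Hence $\log(1/\pi)=O(qy^2)$.

*Step 3: one family for all inputs.* Sample $\lceil n^2/\pi\rceil$ arrays independently from $\nu$. A given input has no good array among them with probability at most $e^{-n^2}$. There are at most $4^n(n+1)^n<e^{n^2}$ inputs. So some sample contains a good array for every input. Let $\mathcal T_y$ consist of its sets $T(\xi)$. The size bound holds because $\log n\le y^2$. ∎

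## 4. Proof of Theorem 4

Fix the families $\mathcal T_y$ before sampling $G$. A *$y$-chain* is a collection
$$\{V,\ T_1,\ T_1\cap T_2,\ \dots,\ T_1\cap\dots\cap T_r\},\qquad T_i\in\mathcal T_y,\quad0\le r\le\Delta/y.$$
There are at most $(|\mathcal T_y|+1)^{\Delta/y}\le\exp(O(qy\Delta))$ such chains. Each has at most $d+1$ members, since $\Delta/y\le\log q\le d$.

We alternate between two properties of a set $I\subseteq[N]$.

Call $I$ **$y$-covered** if there are $y$-chains $\mathcal A,\mathcal B$ and sets $A_j\in\mathcal A$, $B_j\in\mathcal B$ for $j\in I$, such that:

* $A_i\subseteq A_j$ and $B_i\supseteq B_j$ for all $i\le j$ in $I$;
* $v_j\in A_j\times B_j$ and $|A_j||B_j|\le ne^{2000y}$ for all $j\in I$.

Call $I$ **$y$-saturated** if there are nonempty sets $X_j,Y_j\subseteq V$ for $j\in I$, such that:

* $b_j\in S(X_i)$ and $a_i\in S(Y_j)$ for all $i\le j$ in $I$;
* each of $|X_j||Y_j|$, $|X_j||S(X_j)|$ and $|S(Y_j)||Y_j|$ is at least $ne^{-y}$, for all $j\in I$.

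**Lemma 7.** Let $d\le y\le\Delta$. Every $y$-saturated set $I$ has a $y$-covered subset of size at least $\big(1-\frac{2\log q}q\big)|I|$.

*Proof.* Start with $B=V$ and go through $j\in I$ in increasing order. While $|X_j||B|\ge ne^{800y}$, apply Lemma 6 to $X_j$, $B$ and the list $(b_i)_{i\in I,\,i\ge j}$, and replace $B$ by $B\cap T$. The list lies in $S(X_j)$ and has length at most $N\le n$, so the lemma applies. When the loop stops, put $B_j=B$.

Just before the $r$th test of the whole pass, we have $e^y\le|B|\le ne^{-(r-1)y}$. So at most $\Delta/y\le\log q$ tests are used, and the sets $B_j$ are decreasing members of one $y$-chain.

If $b_j\notin B_j$, then $b_j$ was rejected by a test whose list included the index $j$. This happens for at most $|I|(\log q)/q$ indices.

Now run the same procedure in decreasing order, using $Y_j$ and the lists $(a_i)_{i\in I,\,i\le j}$. It gives sets $A_j$ in one $y$-chain, increasing in $j$, with $|Y_j||A_j|<ne^{800y}$. Again $a_j\notin A_j$ for at most $|I|(\log q)/q$ indices. Finally,
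$$|A_j||B_j|\le\frac{n^2e^{1600y}}{|X_j||Y_j|}\le ne^{1601y}.$$
So the indices with $v_j\in A_j\times B_j$ form the required subset. ∎

Put $m=\lfloor\log_2\log q\rfloor$ and $y_i=2^{-i}\Delta$ for $0\le i\le m$. Then $d\le y_m<2d$.

**Lemma 8.** There is an absolute constant $K_1$ such that, with probability at least $3/4$, the following holds for all $y\in\{y_0,\dots,y_m\}$. Every $y$-covered independent set $I$ of $G$ has a $(y/2)$-saturated subset $I'$ with $|I\setminus I'|\le K_1q\Delta$. If $y=y_m$, we may take $I'=\varnothing$.

*Proof.* Fix $y$, and put $f=\lfloor128q\Delta\rfloor$.

*Step 1: a union bound.* A *seed* consists of two $y$-chains $\mathcal A,\mathcal B$ and two lists $F,F'$, each of at most $f$ indices from $[N]$. Let $J$ be the set of indices appearing in either list. To a seed we attach three objects.

* $\Gamma$ is the union of the rectangles $A\times B$ with $A\in\mathcal A$, $B\in\mathcal B$ and $|A||B|\le ne^{2000y}$.
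* $\mathcal D$ consists of all nonempty sets of the forms
$$B\setminus\bigcup_{i\in F_0}a_i^\perp\qquad\text{and}\qquad A\setminus\bigcup_{i\in F'_0}b_i^\perp,$$
together with their images under $S$. Here $A\in\mathcal A$, $B\in\mathcal B$, and $F_0,F_0'$ are initial segments of $F,F'$, possibly empty.
* $\Omega$ is the union of the rectangles $P\times Q$ with $P,Q\in\mathcal D$ and $|P||Q|\le ne^{4d-y/2}$.

We have $|\mathcal D|\le4(d+1)(f+1)\le e^{2d}$. Since $N\le ne^{-8d}$, it follows that
$$N|\Gamma|/n^2\le e^{2000y},\qquad N|\Omega|/n^2\le e^{-y/2}.\tag{7}$$

Let $t$ be an integer, chosen below. Call the seed *bad* if $v_i\in\Gamma$ for every $i\in J$, and $v_j\in\Omega$ for at least $t$ indices $j\notin J$.

For a fixed seed, $\Gamma$ is deterministic and $\Omega$ depends only on $(v_i)_{i\in J}$. By (7) and independence, a seed with $|J|=g$ is bad with probability at most
$$(e^{2000y}/N)^g\,e^{-ty/2}.$$
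There are at most $\exp(O(qy\Delta))\,N^g(2f+1)^{2f}$ seeds with $|J|=g$. Sum over $0\le g\le2f$ and use $\log(2f+1)\le2d\le2y$. The probability that some seed is bad is at most
$$\exp(O(qy\Delta))\,(2f+1)^{2f+1}e^{4000fy}e^{-ty/2}\le\exp\big(O(qy\Delta)-ty/2\big).$$

Take $t=\lceil K_2q\Delta\rceil$, with $K_2$ a large absolute constant. The last bound is then at most $e^{-q}$. Thus, with probability at least $1-(m+1)e^{-q}\ge3/4$, no seed is bad at any of the scales. Assume this from now on.

*Step 2: the seed of an independent set.* Let $I$ be independent and $y$-covered, with witnesses $\mathcal A,\mathcal B,A_j,B_j$. Start with $F$ empty and go through $j\in I$ in increasing order, maintaining
$$Y=B_j\setminus\bigcup_{i\in F}a_i^\perp.$$
While some $i\in I$ with $i\le j$ has $a_i\notin S(Y)$, append $i$ to $F$ and update $Y$. When there is no such $i$, put $Y_j=Y$.

By (3), $b_j\in Y$ throughout the processing of $j$. So $Y$ is never empty. The set $Y$ only shrinks during the whole pass, because the $B_j$ decrease. Each appended index multiplies $|Y|$ by at most $1-1/(128q)$. Hence $|F|\le f$. By construction,
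$$b_j\in Y_j,\qquad a_i\in S(Y_j)\ \text{ for all } i\le j\text{ in }I.$$

Run the symmetric procedure in decreasing order. That is, maintain $X=A_j\setminus\bigcup_{i\in F'}b_i^\perp$ and append indices $i\in I$ with $i\ge j$ and $b_i\notin S(X)$. This gives $|F'|\le f$ and sets $X_j$ with
$$a_j\in X_j,\qquad b_i\in S(X_j)\ \text{ for all } i\ge j\text{ in }I.$$

Now $(\mathcal A,\mathcal B,F,F')$ is a seed. Since $J\subseteq I$, we have $v_i\in\Gamma$ for all $i\in J$. The seed is not bad, so the set
$$I'=\{j\in I\setminus J:\ v_j\notin\Omega\}$$
satisfies $|I\setminus I'|\le2f+t\le K_1q\Delta$ for an absolute constant $K_1$.

For $j\in I'$, the pair $v_j$ lies in each of the rectangles
$$X_j\times Y_j,\qquad X_j\times S(X_j),\qquad S(Y_j)\times Y_j.$$
All their sides belong to $\mathcal D$. As $v_j\notin\Omega$, each rectangle has size greater than $ne^{4d-y/2}$. So $I'$ is $(y/2)$-saturated.

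If $y=y_m<2d$, any $j\in I'$ would give $|X_j||S(X_j)|>ne^{3d}$, contradicting (4). So $I'$ is empty in this case. ∎

*Proof of Theorem 4.* Assume the event of Lemma 8, and let $I$ be an independent set. It is $y_0$-covered, with $A_j=B_j=V$ for all $j$.

For $i=0,\dots,m-1$, apply Lemma 8 at scale $y_i$ and then Lemma 7 at scale $y_{i+1}$. Each round replaces a $y_i$-covered set by a $y_{i+1}$-covered subset. A final application of Lemma 8, at scale $y_m$, leaves the empty set. Counting the discarded vertices gives
$$|I|\le(m+1)K_1q\Delta+\frac{2m\log q}{q}\,|I|.$$
For large $q$ the last coefficient is at most $1/2$. Hence
$$|I|\le2(m+1)K_1q\Delta=O(qd\log q\log\log q).\qquad∎$$

## 5. Proof of Theorem 2

**The bound.** We may assume $\beta_q(C)>1$. Put $d=\ell-1$ and $k=\lceil C\ell\rceil$. Fix a small $\varepsilon>0$, and define $\lambda$ by $e^{-\lambda}=1-(1-\varepsilon)/q$.

We bound the probability that $k$ given indices, relabelled $1,\dots,k$ in order, form an independent set. Let $B_j=V\setminus\bigcup_{i<j}a_i^\perp$. Independence requires $b_j\in B_j$ for all $j$. Call step $j$ *slow* if $B_j\neq\varnothing$ and $a_j\in S_{1-\varepsilon}(B_j)$, and *fast* otherwise. A fast step has $|B_{j+1}|\le e^{-\lambda}|B_j|$.

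Condition on the earlier pairs. By Lemma 3, the probability that step $j$ is slow and $b_j\in B_j$ is at most $q^2/(\varepsilon^2n)$. If $r$ earlier steps were fast, the probability that $b_j\in B_j$ is at most $e^{-\lambda r}$. Summing over the $2^k$ patterns of slow and fast steps, the probability of independence is at most
$$2^k\max_{0\le t\le k}e^{-\lambda\binom t2}\Big(\frac{q^2}{\varepsilon^2n}\Big)^{k-t}\le\Big(\frac{2q^2}{\varepsilon^2}\Big)^k\exp\Big(-k\Delta+\frac{(\Delta+\lambda/2)^2}{2\lambda}\Big).$$

The expected number of independent $k$-sets is therefore at most $1/2$ for some $N$ with
$$\log N=\Delta-\frac{\Delta^2}{2\lambda k}-O(1)=\ell\log q\,\Big(1-\frac{\log q}{2\lambda C}\Big)-O(1).$$
Here the constants depend on $q,C,\varepsilon$. With probability tending to $1$, the graph $G$ has at least $N/4$ vertices. So $r(\ell,k)>N/4$ for large $\ell$. Letting $\varepsilon\to0$ proves the bound.

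**The comparisons.** The inequality $\beta_3(C)>2^{1-1/(2C)}$ is equivalent to
$$C>\frac{C_3\log3-\log2}{2\log(3/2)}=2.815\ldots$$

For the comparison with $M_C$, put $x=1/p_C$. Since $C>C_3=2.709\ldots$, we have $x>3$. Choose a prime power $q\ge3$ with $q<x\le2q$; either $3$ or a power of $2$ works. Put $\sigma=\log q$ and $u=\log(x/q)\in(0,\log2]$.

The function $x\log\frac x{x-1}$ is decreasing, so $C_q/C\le\sigma e^{-u}/(\sigma+u)$. Hence
$$2\log\frac{\beta_q(C)}{M_C}=\sigma-u-\sigma\frac{C_q}C\ge\frac{\sigma^2(1-e^{-u})-u^2}{\sigma+u}.$$
This is positive, because $1-e^{-u}\ge u/(2\log2)$ and $\sigma^2/(2\log2)>\log2\ge u$. ∎

## 6. The limit of the construction

**Proposition 9.** Fix a prime power $q$ and $\beta>e^2$, and put $\gamma=\log\beta-2$. With probability tending to $1$ as $d\to\infty$,
$$\alpha\big(G(q,d,\lfloor\beta^d\rfloor)\big)\ge\tfrac16\,d\,\beta\,\gamma\log(1+\gamma).$$

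Consequently, whatever fixed $q$ is used, the event $\alpha(G)\le Cd$ can have probability bounded away from zero only if $\beta=O(C/(\log C\log\log C))$. This matches Theorem 1.

*Proof.* Vertices with the same $b_i$ form an independent set. If $\beta>q$, the pigeonhole principle gives an exponentially large one with high probability. So assume $\beta\le q$, and put
$$u=1+\log(q/\beta)\ge1,\qquad\Lambda=\log q-1=u+\gamma,\qquad x_i=u+\frac{3i}{qd}.$$
Let $m=O(d)$ be the number of integers $i\ge0$ with $x_i\le\Lambda$. For $i<m$, put $t_i=\lfloor\Lambda/x_i\rfloor\ge\Lambda/(2x_i)$.

Take $m$ disjoint intervals of indices, each of length $N'=\lfloor ne^{-ud}/m\rfloor$. They fit because $ne^{-ud}=(\beta/e)^d$. Expose them from last to first, in steps $i=0,\dots,m-1$. We maintain sets $A_i$ with $|A_i|\ge\frac n2e^{-3i/q}$, starting from $A_0=V\setminus\{0\}$.

At step $i$, Markov's inequality shows that at least $n/3$ vectors $b$ satisfy $|A_i\cap b^\perp|\le\frac3{2q}|A_i|$. Each of them has $|A_i\setminus b^\perp|\ge e^{-3/q}|A_i|$.

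For such a vector $b$, count the indices $j$ in the current interval with $b_j=b$ and $a_j\in A_i\setminus b^\perp$. This count is binomial, with mean between $e^{-x_id-o(d)}$ and $1$. As $t_i$ is bounded, the count is at least $t_i$ with probability at least
$$e^{-t_ix_id-o(d)}\ge e^{d-o(d)}/n.$$
For different $b$ these events are pairwise negatively correlated, since they concern disjoint cells of a multinomial distribution. By Chebyshev's inequality, one of them occurs with probability at least $1-e^{-d+o(d)}$. Select $t_i$ corresponding indices and put $A_{i+1}=A_i\setminus b^\perp$.

With high probability all $m$ steps succeed. The selected indices satisfy (3), so they form an independent set. Its size is
$$\sum_{i<m}t_i\ge\frac\Lambda2\cdot\frac{qd}3\int_u^\Lambda\frac{dx}x=\frac{qd\Lambda}6\log\Big(1+\frac\gamma u\Big).$$
To finish, use $q=\beta e^{u-1}\ge\beta u$, $\Lambda\ge\gamma$, and $u\log(1+\gamma/u)\ge\log(1+\gamma)$. ∎
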